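\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Heis}{\mathbb{H}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\card}{card}

\begin{document}

\title[Counting distorted cosets in Heisenberg groups]{Sobolev dimension distortion of horizontal cosets in Heisenberg groups: a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balogh, Tyson, and Wildrick estimated the Euclidean Hausdorff dimension of the set of left cosets of a horizontal subgroup of $\Heis^n$ that a super-critical Sobolev mapping sends to sets of large dimension. We prove their theorem in about a page, using Morrey's estimate, H\"older's inequality, and a count of overlapping balls. The same count bounds the packing dimension of the exceptional set and gives vanishing Hausdorff measure at the critical exponent.
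\end{abstract}

\maketitle

\section{Introduction}

A continuous mapping in $W^{1,p}_{\rm loc}(\R^n)$, $p>n$, can raise the Hausdorff dimension of a set only by a limited amount, which was determined by Kaufman \cite{Kaufman}. Within a family of parallel subspaces, even a smaller increase is rare. Balogh, Monti, and Tyson \cite{BMT} showed that the translates of an $m$-dimensional subspace whose images have dimension at least $\alpha$ form a family of dimension at most $(n-m)-p(1-m/\alpha)$, for $\alpha$ between $m$ and Kaufman's bound. The survey \cite{Tyson} describes the Euclidean theory.

In the Heisenberg group $\Heis^n$, the role of the parallel subspaces is taken by the left cosets $a*\V$ of a horizontal subgroup $\V$. They are indexed by the points $a$ of the vertical complement $\V^\perp$; definitions are collected in Section~\ref{sec:notation}. These cosets do not stay at a constant distance from one another, and the general theory of metric foliations in \cite{BTWmetric} gives only weak information about them. Balogh, Tyson, and Wildrick obtained the following estimate \cite[Theorem~1.4]{BTW}.\footnote{All statement numbers for \cite{BTW} refer to the arXiv version of March 2013.} We write $\dim$ for Hausdorff dimension, and attach the subscript $\R$ to dimensions and measures computed in the Euclidean metric of $\R^{2n+1}$.

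\begin{theorem}[Balogh--Tyson--Wildrick]\label{thm:main}
Let $\V$ be an $m$-dimensional horizontal subgroup of $\Heis^n$, $1\le m\le n$, let $Y$ be a metric space, and let $p>2n+2$. If $f\in W^{1,p}_{\rm loc}(\Heis^n;Y)$ is continuous and $m\le\alpha\le\frac{pm}{p-(2n+2-m)}$, then
\[
\dim_\R\{a\in\V^\perp:\dim f(a*\V)\ge\alpha\}\le\beta(\alpha),
\]
where
\begin{equation}\label{eq:beta}
\beta(\alpha)=
\begin{cases}
(2n+1-m)-\frac p2\left(1-\frac m\alpha\right) & \text{if } \alpha\le \frac{pm}{p-2},\\[3pt]
(2n+2-m)-p\left(1-\frac m\alpha\right) & \text{if } \alpha\ge \frac{pm}{p-2}.
\end{cases}
\end{equation}
\end{theorem}

The proof in \cite{BTW}, which is the only earlier one known to us, has a separate argument for each line of \eqref{eq:beta}. For large $\alpha$ it follows Gehring \cite{Gehring}, differentiating an auxiliary measure with respect to a Frostman measure. For small $\alpha$ it follows Mostow \cite{Mostow}. That case needs a second auxiliary measure, built from tilted slabs, together with Mattila's projection and slicing theorems.

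The purpose of this note is to replace both arguments by one count. Put
\begin{equation}\label{eq:s}
s=s(\alpha)=(2n+2-m)-p\left(1-\frac m\alpha\right),
\qquad\text{so that}\qquad
\beta(\alpha)=\min\left\{s,\ \frac{s+2n-m}{2}\right\}.
\end{equation}
The $r$-neighborhood of an exceptional coset carries $p$-energy at least of order $r^s$. If the parameters of several cosets are $\delta$-separated, with $r^2\le\delta\le r$, then locally their neighborhoods overlap at most about $(r/\delta)^{2n-m}$ times. So there are at most about $r^{-s}(r/\delta)^{2n-m}$ such exceptional cosets. The choices $r=\delta$ and $r=\sqrt\delta$ give the two entries of the minimum in \eqref{eq:s}.

Morrey's estimate is the only result about Sobolev mappings that we quote, and no result of \cite{BTW} is used. Since the count is valid at every scale, it also gives a stronger theorem.

\begin{theorem}\label{thm:extra}
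Assume the hypotheses of Theorem~\ref{thm:main}.
\begin{itemize}
\item[(i)] The set $\{a\in\V^\perp:\dim f(a*\V)\ge\alpha\}$ has Euclidean packing dimension at most $\beta(\alpha)$.
\item[(ii)] If $\alpha>m$, then
$\cH_\R^{\beta(\alpha)}\left(\{a\in\V^\perp:\cH^\alpha(f(a*\V))>0\}\right)=0$.
\end{itemize}
\end{theorem}

Part (ii) answers \cite[Question~5.1]{BTW} affirmatively, since a set of dimension greater than $\alpha$ has positive $\cH^\alpha$-measure.

\medskip
\noindent{\bf Overview.} Section~\ref{sec:notation} fixes notation and states Morrey's estimate. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:extra} is deduced in Section~\ref{sec:extra}. Section~\ref{sec:questions} records two questions that the method does not settle.

\section{Notation and background on the Heisenberg group}\label{sec:notation}

A set is \emph{$\delta$-separated} if its distinct points are at distance at least $\delta$. The Euclidean norm is denoted by $|\cdot|$. The \emph{Hausdorff content} $\cH^\alpha_\infty(S)$ is the infimum of $\sum_i(\diam S_i)^\alpha$ over all countable covers $\{S_i\}$ of $S$. It vanishes exactly when $\cH^\alpha(S)$ does. The symbol $\lesssim$ indicates an inequality up to a constant factor that depends only on $n$, $p$, $\alpha$, and the localization parameter $R$ of Section~\ref{sec:proof}.

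\subsection{The group and its metric}
We take $\Heis^n=\R^{2n}\times\R$ with the product
\[
(z,t)*(z',t')=(z+z',\,t+t'+2\omega(z,z')),
\]
where $\omega$ is the standard symplectic form. It is bilinear and antisymmetric, and $|\omega(z,z')|\le|z||z'|$. The inverse of $(z,t)$ is $(-z,-t)$. The Kor\'anyi metric is $d(x,y)=\|x^{-1}*y\|$, where $\|(z,t)\|=(|z|^4+t^2)^{1/4}$, and $B(x,r)$ always denotes an open ball in this metric. Integrals are taken with respect to Lebesgue measure.

\subsection{Horizontal subgroups}
A horizontal subgroup has the form $\V=V\times\{0\}$, where $V\subseteq\R^{2n}$ is a linear subspace on which $\omega$ vanishes. We identify $v\in V$ with $(v,0)$ and write $m=\dim V$. The vertical complement is $\V^\perp=V^\perp\times\R$, where $V^\perp$ is the orthogonal complement of $V$ and has dimension $2n-m$. \emph{Subsets of $\V$ and $\V^\perp$ are always given the Euclidean metric.}

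For $v,v'\in V$ and $a=(z,t)$, $a'=(z',t')$ in $\V^\perp$, the group law gives
\begin{gather}
a*v=(z+v,\ t+2\omega(z,v)),\qquad d(a*v,a*v')=|v-v'|,\label{eq:coset}\\
(a*v)^{-1}*(a'*v)=\big(z'-z,\ t'-t+2\omega(z'-z,\,z+2v)\big).\label{eq:difference}
\end{gather}

\subsection{Sobolev mappings}
As in \cite{BTW}, a continuous mapping $f\colon\Heis^n\to Y$ belongs to $W^{1,p}_{\rm loc}(\Heis^n;Y)$ if it has an upper gradient $g\in L^p_{\rm loc}(\Heis^n)$. This means that $g\ge0$ is Borel and that $d_Y(f(x),f(y))\le\int_\gamma g$ for each rectifiable curve $\gamma$ from $x$ to $y$. When $p>2n+2$, \emph{Morrey's estimate} provides constants $C,\sigma\ge1$, depending only on $n$ and $p$, with
\begin{equation}\label{eq:Morrey}
\big(\diam f(B(x,r))\big)^p\le C\,r^{p-(2n+2)}\int_{B(x,\sigma r)}g^p
\qquad\text{for all } x\in\Heis^n,\ r>0.
\end{equation}
For real-valued functions, see \cite[Theorem~5.1 and Chapter~11]{HK}. The general case follows by considering the functions $d_Y(f(\cdot),y)$, $y\in Y$, each of which has $g$ as an upper gradient.

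\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

Both ingredients of the proof have predecessors. The combination of Morrey's estimate with H\"older's inequality is the method of Kaufman \cite{Kaufman} and, in the quasiconformal setting, of Gehring and V\"ais\"al\"a \cite{GV}. It is applied along a coset in \cite[Proposition~3.3]{BTW}, and \eqref{eq:one} below is a quantitative form of that computation. Lemma~\ref{lem:overlap} extends Mostow's observation that vertical separation of order $r^2$ makes the $r$-neighborhoods of two cosets disjoint; see \cite{Mostow}, \cite{KR}, and \cite[Lemma~3.8]{BTW}. The use of the two Euclidean scales $r$ and $r^2$ is familiar from the dimension comparison theorem \cite{BRSC}, \cite{BTWar}.

Fix $f$, $g$, and $\V$ as above. For $R\in\N$, let $\V_R=\{v\in\V:|v|\le R\}$.

\subsection{Counting overlaps}

\begin{lemma}\label{lem:overlap}
Let $0<r^2\le\delta\le r\le1$. Suppose that $A\subseteq\{a\in\V^\perp:|a|\le R\}$ is $\delta$-separated and that $\Lambda\subseteq\V_R$ is $r$-separated. Then for every $x\in\Heis^n$,
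\[
\card\{(a,v)\in A\times\Lambda: x\in B(a*v,\sigma r)\}\lesssim (r/\delta)^{2n-m}.
\]
\end{lemma}

\begin{proof}
Write $x=(\xi,\tau)$ and $a=(z,t)$. If $x\in B(a*v,\sigma r)$, then $|z+v-\xi|<\sigma r$. Hence $v$ and $z$ lie within $\sigma r$ of the orthogonal projections of $\xi$ to $V$ and $V^\perp$, respectively. This leaves $\lesssim1$ choices of $v\in\Lambda$. It also confines $z$ to a ball in $V^\perp$, which we split into $\lesssim(r/\delta)^{2n-m}$ pieces of diameter at most $\delta$.

Fix $v$ and one of the pieces. If $a=(z,t)$ and $a'=(z',t')$ are both counted for this choice, then $|z'-z|\le\delta$ and $d(a*v,a'*v)<2\sigma r$. By \eqref{eq:difference},
\[
|t'-t|\le(2\sigma r)^2+6R\,|z'-z|\lesssim\delta .
\]
Thus $|a'-a|\lesssim\delta$. As $A$ is $\delta$-separated, each choice accounts for $\lesssim1$ points of $A$.
\end{proof}

\subsection{Counting exceptional cosets}
For $0<\alpha<p$, define $s$ and $\beta(\alpha)$ by \eqref{eq:s}, and set
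\[
E_{\alpha,R}=\left\{a\in\V^\perp: |a|\le R\ \text{ and }\ \cH^\alpha_\infty(f(a*\V_R))\ge 1/R\right\}.
\]
Since $\cH^\alpha$ and $\cH^\alpha_\infty$ have the same null sets, and the sets $\V_R$ increase to $\V$,
\begin{equation}\label{eq:union}
\{a\in\V^\perp:\cH^\alpha(f(a*\V))>0\}=\bigcup_{R\in\N}E_{\alpha,R}.
\end{equation}

\begin{proposition}\label{prop:count}
Let $0<\delta\le1$, and let $U_\delta$ be the open $\sigma\sqrt\delta$-neighborhood of $E_{\alpha,R}*\V_R$ in $(\Heis^n,d)$. Every $\delta$-separated set $A\subseteq E_{\alpha,R}$ satisfies
\[
\card A\lesssim\delta^{-\beta(\alpha)}\int_{U_\delta}g^p .
\]
\end{proposition}

\begin{proof}
Let $r\in\{\delta,\sqrt\delta\}$, and let $\Lambda$ be a maximal $r$-separated subset of $\V_R$, so that $\card\Lambda\lesssim r^{-m}$. For $a\in A$, the balls $B(a*v,r)$, $v\in\Lambda$, cover $a*\V_R$ by \eqref{eq:coset}. The definition of $E_{\alpha,R}$, H\"older's inequality, and \eqref{eq:Morrey} give in turn
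\begin{equation}\label{eq:one}
\begin{aligned}
R^{-p/\alpha}
&\le\Big(\sum_{v\in\Lambda}\big(\diam f(B(a*v,r))\big)^\alpha\Big)^{p/\alpha}\\
&\le(\card\Lambda)^{\frac p\alpha-1}\sum_{v\in\Lambda}\big(\diam f(B(a*v,r))\big)^p
\ \lesssim\ r^{-s}\sum_{v\in\Lambda}\int_{B(a*v,\sigma r)}g^p,
\end{aligned}
\end{equation}
because $-m(\frac p\alpha-1)+p-(2n+2)=-s$. Summing over $a\in A$ and applying Lemma~\ref{lem:overlap}, we obtain
\[
\card A\lesssim r^{-s}\,(r/\delta)^{2n-m}\int_{U_\delta}g^p .
\]
The factor in front of the integral is $\delta^{-s}$ if $r=\delta$, and $\delta^{-(s+2n-m)/2}$ if $r=\sqrt\delta$. The smaller of the two is $\delta^{-\beta(\alpha)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0<\alpha'<\alpha$. The hypotheses give $\alpha<p$ and $\beta(\alpha')>\beta(\alpha)\ge0$. The sets $U_\delta$ lie in a bounded set independent of $\delta$, and $g^p$ is locally integrable. Applied to maximal $\delta$-separated sets, Proposition~\ref{prop:count} therefore shows that $E_{\alpha',R}$ is covered by $O(\delta^{-\beta(\alpha')})$ Euclidean balls of radius $\delta$. Hence $\dim_\R E_{\alpha',R}\le\beta(\alpha')$.

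If $\dim f(a*\V)\ge\alpha$, then $\cH^{\alpha'}(f(a*\V))>0$. By \eqref{eq:union}, the set of such $a$ lies in $\bigcup_R E_{\alpha',R}$ and so has dimension at most $\beta(\alpha')$. Now let $\alpha'$ increase to $\alpha$.
\end{proof}

\begin{remark}
Two differences from \cite{BTW} account for the brevity. First, level sets of Hausdorff content appear in \cite[Lemma~3.2]{BTW} to establish $\sigma$-compactness. Here they supply the bound \eqref{eq:one} at every point and every scale, so there is no need to construct or differentiate a measure. Second, we allow the neighborhoods of the cosets to overlap. In \cite{BTW} they are kept disjoint by restricting the parameters to a nearly vertical line, and the projection and slicing theorems are needed to find a suitable line.
\end{remark}

\section{Packing dimension and the critical measure}\label{sec:extra}

\begin{proof}[Proof of Theorem \ref{thm:extra}]
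(i) The preceding proof bounds the upper Minkowski dimension of each $E_{\alpha',R}$ by $\beta(\alpha')$. Packing dimension is countably stable and does not exceed upper Minkowski dimension \cite[Chapter~5]{Mattila}, so the argument ends as before.

(ii) We add a standard appeal to the absolute continuity of the integral, as in \cite{Kaufman}. Write $\beta=\beta(\alpha)$ and $E=E_{\alpha,R}$. By \eqref{eq:union}, it is enough to prove that $\cH^\beta_\R(E)=0$. Let $A_\delta$ be a maximal $\delta$-separated subset of $E$. The closed Euclidean balls of radius $\delta$ centered in $A_\delta$ cover the closure $\overline E$, and there are $O(\delta^{-\beta})$ of them. Since $\alpha>m$, we have $\beta<2n+1-m=\dim_\R\V^\perp$. Thus $\overline E$ is a Lebesgue null subset of $\V^\perp$.

The map $(a,v)\mapsto a*v$ from $\V^\perp\times\V$ to $\Heis^n$ is a smooth map between Euclidean spaces of equal dimension. Consequently $\overline E*\V_R$ is a compact null set. The sets $U_\delta$ decrease to it as $\delta\to0$, so Proposition~\ref{prop:count} and dominated convergence yield
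\[
\delta^\beta\card A_\delta\lesssim\int_{U_\delta}g^p\longrightarrow0 .
\]
Hence $\cH^\beta_\R(E)=0$. When $\beta=0$, this says that $E$ is empty.
\end{proof}

\section{Questions}\label{sec:questions}

\begin{question}
The sharpness of \eqref{eq:beta} is not addressed here. Lemma~\ref{lem:overlap} controls the largest overlap of the balls $B(a*v,\sigma r)$. Does an estimate for their typical overlap lead to a smaller exponent?
\end{question}

\begin{question}
In \cite[Question~5.3]{BTW} it is asked whether the exceptional set has dimension at most $s(\alpha)$ in the Kor\'anyi metric. For which $n$, $m$, $p$, and $\alpha$ does Proposition~\ref{prop:count} hold, up to logarithmic factors, for Kor\'anyi-separated sets with $s(\alpha)$ in place of $\beta(\alpha)$?
\end{question}

\end{document}
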